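# Martinet–Ramis invariants via arbitrary perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glutsyuk showed that, for a generic deformation of a planar holomorphic saddle-node, the first integrals given by the linearizing charts converge to sectorial first integrals. We remove the genericity assumption. For every perturbation of size $\varepsilon$ of a saddle-node of multiplicity $k+1$, affinely normalized integrals of the local normal forms approximate all $2k$ sectorial integrals within $O(\varepsilon)$. The original normalization, by a constant factor alone, works at a singular point as soon as the ratio $\rho$ of its eigenvalues satisfies $|\operatorname{Im}\rho|\to\infty$. The error is then $O(\varepsilon+e^{-2\pi|\operatorname{Im}\rho|/k})$. This condition and this exponent are optimal. The first result extends to higher-dimensional saddle-nodes with nonresonant Poincaré spectrum.

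## 1. Introduction

**Definition.** An isolated singular point of a planar holomorphic vector field is a *saddle-node* if one of its eigenvalues vanishes and the other does not.

A change of coordinates and division by a nonvanishing function bring such a field to the form

$$v_0:\quad \dot z=F_0(z,t),\quad \dot t=t^{k+1},\qquad F_0(0,0)=0,\quad \partial_zF_0(0,0)=1. \tag{1}$$

It has a distinguished first integral $I_j$ over each of $2k$ sectors in the $t$-plane. The functions $\phi_j$ defined by $I_{j+1}=\phi_j\circ I_j$ are the Martinet–Ramis invariants. Together with the formal normal form, they classify $v_0$ up to orbital analytic equivalence [2].

A typical perturbation has $k+1$ simple singular points. Let $\rho$ be the ratio of the large eigenvalue to the small one at such a point. A linearizing chart $(Z,\xi)$ gives the first integral $Z\xi^{-\rho}$. Glutsyuk [1, Theorems 3 and 4] proved that suitable constant multiples of these integrals converge to $k+1$ of the $I_j$, and he recovered the $\phi_j$ from the limit transitions. His deformations satisfy two conditions:

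- at every singular point, $\arg\rho$ stays away from $\pi\mathbb Z$;
- for $k\ge2$, the singular points form an asymptotically regular polygon.

We prove the following.

1. If an additive normalization is also allowed, no condition is needed. All $2k$ integrals and all the $\phi_j$ are obtained, with an error linear in the size of the perturbation (Theorem 2).
2. With Glutsyuk's normalization, the condition $|\operatorname{Im}\rho|\to\infty$ at the one point under consideration suffices. The other singular points may be placed arbitrarily and may be multiple or nonlinearizable (Theorem 3).
3. No weaker condition on the eigenvalues and the positions of the singular points suffices (Theorem 4).
4. The first result has an analogue for complete normalizing charts in higher dimensions (Theorem 5).

The results are stated in Sections 2 and 4.1. We do not treat the analogue for conformal maps, which is also considered in [1].

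The closest later work is that of Rousseau and Teyssier [4]. For generic analytic $k$-parameter unfoldings they construct, for all parameter values with simple singular points, first integrals on spiralling sectors that converge to the $I_j$. The transitions between them are affine, fix the origin, or are linear, according to the type of overlap. These integrals are in general not the linearizing ones. In the plane, our functions $J_j$ are a version of theirs. Convergence without a rate and the three types of transition are due to them in that setting.

The description of a singular point by a return map composed of such transitions appears in [5, 6] for parabolic germs with $k=1$; see also the survey [7]. Klimeš [8] treats central manifolds in every dimension for $k=1$. Rotating a polynomial field to avoid homoclinic loops is a device of [4, 9, 11, 12]. The condition $|\operatorname{Im}\rho|\to\infty$ is the counterpart of McMullen's horocyclic convergence of multipliers [13]. The polynomial groups of Section 4 are those of nonstationary normal form theory [14]. To our knowledge, the uniform estimates, the sharp criterion for linearizing charts, and the higher-dimensional theorem are new.

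## 2. Main results

### 2.1. Sectorial integrals

Fix $0<\chi<\pi/2$. For $j\in\mathbb Z/2k$ put

$$S_j=\{0<|t|<r_0,\ |k\arg t-\pi(j+\tfrac12)|<\tfrac\pi2+\chi\}.$$

For a set $K$ in the $t$-plane write $\widetilde K=\{|z|<\delta\}\times K$.

**Theorem 1** (sectorial normalization; see [2, 3]). *For small $\delta$ and $r_0$, the field (1) has first integrals*

$$I_j=\Phi_j(z,t)\exp\Big(-\int\lambda(t)\,t^{-k-1}dt\Big)$$

*in $\widetilde S_j$. Here $\lambda$ is a polynomial with $\lambda(0)=1$, and $\Phi_j$ is holomorphic in $\widetilde S_j$, continuous up to $t=0$, and satisfies $\Phi_j(z,0)=z+O(z^2)$. The transition $\phi_j$ is affine for odd $j$. For even $j$ it is an invertible germ fixing $0$.*

Each $I_j$ is unique up to a constant factor. We call $\phi_j$ *trivial* if it is linear.

### 2.2. Perturbations and their canonical integrals

Let $v$ be a holomorphic field at distance $\varepsilon$ from $v_0$ in the supremum norm on a fixed bidisc. The following is a quantitative form of [1, Lemma 1].

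**Lemma 1.** *For small $\varepsilon$, a change of the coordinate $t$ that is $O(\varepsilon)$-close to the identity, followed by division by a function $1+O(\varepsilon)$, brings $v$ in a smaller fixed bidisc to the form*

$$v:\quad \dot z=F(z,t),\qquad \dot t=p(t), \tag{2}$$

*where $p$ is a monic polynomial of degree $k+1$.*

From now on $v$ has the form (2). One singular point lies over each root $\alpha$ of $p$, and we also call it $\alpha$. Its eigenvalues are $\nu=\partial_zF$ and $\mu=p'(\alpha)$. As $\varepsilon\to0$, we have $\nu\to1$ and $\mu\to0$. For a simple root put $\rho=\nu/\mu$.

**Definition.** The *canonical integral* $I_\alpha$ is defined in the following cases.

- If there are coordinates $Z(z,t)$, $\xi(t)$ with $\dot Z=\nu Z$, $\dot\xi=\mu\xi$, then $\alpha$ is *linearizable* and $I_\alpha=Z\xi^{-\rho}$.
- If $\rho\in\mathbb N$ and the normal form is $\dot Z=\nu Z+c\mu\xi^\rho$, $\dot\xi=\mu\xi$, then $I_\alpha=Z\xi^{-\rho}-c\log\xi$.
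- If $\alpha$ is a multiple root, then $I_\alpha$ is any sectorial integral of the saddle-node $\alpha$.

By the Poincaré–Dulac theorem [3], these cases cover every point that is not a *saddle*, that is, a point with $\rho<0$. A *separatrix* at a simple root is a smooth invariant curve through the singular point, transversal to the line $t=\alpha$. At a multiple root it is the zero curve of a sectorial integral.

### 2.3. Convergence of canonical integrals

Throughout, $\delta$ and $r_0$ are small enough and $K_j\subset S_j$ are arbitrary compact sets. The constants $\varepsilon_0,C,M$ depend on these data and on $v_0$, but not on $v$.

#### 2.3.A. Arbitrary perturbations

**Theorem 2.** *There exist $\varepsilon_0,C>0$ with the following property. For every field (2) with $\varepsilon<\varepsilon_0$ and every $j$, there are*

- *a root $\alpha$ that is not a saddle, and a branch $I$ of $I_\alpha$ holomorphic over $K_j$,*
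- *a branch $\Gamma$ of a separatrix at a root $\beta$, and a constant $c\ne0$,*

*such that the function $J_j=c\,(I-I|_\Gamma)$ satisfies*

$$|J_j-I_j|\le C\varepsilon\quad\text{on }\widetilde K_j. \tag{3}$$

**Corollary 1.** *The functions $\phi_{j,v}$ defined by $J_{j+1}=\phi_{j,v}\circ J_j$ satisfy $|\phi_{j,v}-\phi_j|\le C\varepsilon$ on a fixed disc centred at $0$. They are affine for odd $j$ and fix $0$ for even $j$.*

The order $\varepsilon$ in (3) cannot be improved, as one sees by conjugating $v_0$ by $z\mapsto z+\varepsilon z^2$.

#### 2.3.B. Normalization by a constant factor

We first specify the branches. In Subsection 3.3 we attach to $p$ a number $\tau_*$ with $\operatorname{Re}\tau_*=1$. The real flow of $\tau_*p$ is tangent to the circle $|t|=r_0/2$ at $2k$ points $\omega_j\in S_j$. The trajectory through $\omega_j$ tends to a root in each direction. It has a unique lift to a trajectory of $\tau_*v$ that stays in $\{|z|<\delta\}$.

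**Definition.** Let this trajectory have an end at a linearizable simple root $\alpha$. The continuation of $I_\alpha$ along the lift to the point over $\omega_j$ is a *principal branch* in the $j$-th sector.

**Theorem 3.** *There exist $\varepsilon_0,M,C>0$ with the following property. Let $\varepsilon<\varepsilon_0$, and let $\alpha$ be a simple root with $|\operatorname{Im}\rho|>M$. Then, for some $j$, a principal branch $I$ of $I_\alpha$ extends to $\widetilde K_j$ and satisfies*

$$|cI-I_j|\le C\big(\varepsilon+e^{-2\pi|\operatorname{Im}\rho|/k}\big)\quad\text{on }\widetilde K_j \tag{4}$$

*for some constant $c$. The index $j$ is odd if $\operatorname{Im}\rho>0$ and even if $\operatorname{Im}\rho<0$.*

Under the hypotheses of [1], $|\operatorname{Im}\rho|$ is comparable to $|\rho|$. In Theorem 3 it may grow arbitrarily slowly.

**Remark 1.** For $k=1$ the sum of the two numbers $\rho$ is bounded, by the residue theorem. So if $|\operatorname{Im}\rho|\to\infty$, the two linearizing charts yield both $I_0$ and $I_1$, and the transitions between them converge to $\phi_0$ and $\phi_1$.

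#### 2.3.C. Necessity of the condition

Consider a sequence of fields $v\to v_0$, each with a marked simple root $\alpha$.

**Definition.** The sequence has *property* (G) if every subsequence has a further subsequence along which $\alpha$ is linearizable and constant multiples of principal branches in one sector $S_j$ converge to $I_j$ on compact subsets of $\widetilde S_j$.

By Theorem 3, the condition $|\operatorname{Im}\rho|\to\infty$ implies (G).

**Theorem 4.** *Suppose that $|\operatorname{Im}\rho|$ does not tend to infinity.*

a) *If* (G) *holds, then there are distinct indices $j_1,\dots,j_s$ of the same parity, $s\ge1$, and nonzero constants $c_1,\dots,c_{s-1}$ such that*

$$\phi_{j_s}\circ c_{s-1}\phi_{j_{s-1}}\circ\dots\circ c_1\phi_{j_1}\quad\text{is linear}. \tag{5}$$

*If $\operatorname{Re}\rho\le0$, the indices are even.*

b) *There is a sequence of fields (2), with the same polynomials $p$ and the same eigenvalues at all singular points, that converges to a saddle-node and violates* (G).

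**Corollary 2.** *Property* (G) *is equivalent to $|\operatorname{Im}\rho|\to\infty$ in each of the following cases:*

- *$k=1$, and $\phi_0,\phi_1$ are nontrivial;*
- *$k$ is arbitrary, $\operatorname{Re}\rho\le0$, and the $(k+1)$-jets of the even $\phi_j$ lie outside a certain proper algebraic set.*

Indeed, for $k=1$ relation (5) says that one $\phi_j$ is trivial. In general, it expresses the $k$ nonlinear coefficients of one normalized $(k+1)$-jet through the other jets and at most $k-1$ constants.

For $k\ge2$, relation (5) can occur among nontrivial functions, and an individual sequence may have (G) by cancellation. The example in Subsection 3.7 shows this. It also shows that the exponent in (4) is optimal.

## 3. Proof of Theorems 2–4 and Lemma 1

### 3.1. Scheme of the proof and notation

Along suitable paths in the $t$-disc, the maps between the fibres $t=\mathrm{const}$ are contractions. They are linearized by a unique sequence of charts close to the identity (3.2). For every $p$ there are such paths that stay in the disc forever, and they give the $J_j$ (3.3). A growth estimate identifies $J_j$ with an affine function of a canonical integral (3.4). Theorems 3 and 4 follow by continuing the canonical integral around its singular point (3.5–3.7).

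For use in Section 4, Subsections 3.2–3.4 and 3.8 allow $z\in\mathbb C^n$. We assume that $\partial_zF_0(0,0)=B=\operatorname{diag}(b_1,\dots,b_n)$ and

$$\operatorname{Re}b_a>0,\qquad \operatorname{Re}(\langle m,b\rangle-b_a)\ne0\quad\text{for } m\in\mathbb Z^n_{\ge0},\ m\ne e_a. \tag{6}$$

For a given $a$, call the monomial $z^m$ *lower* or *higher* according as this real part is negative or positive. In the plane, $n=1$, $b_1=1$, and the only lower monomial is $1$.

Fix $Y>\tan\chi$ and put $\mathcal T=\{1+iy:|y|\le Y\}$. If $n>1$, take $\chi$ and $Y$ so small that (6) holds for all $\tau b$ with $\tau\in\mathcal T$. Then, for some $\gamma>0$,

$$|\operatorname{Re}\tau(\langle m,b\rangle-b_a)|\ge\gamma(1+|m|),\qquad \tau\in\mathcal T,\ m\neq e_a. \tag{7}$$

Let $R$ be large and then $\eta$ small, depending only on $B$ and $Y$. Divide $z$ by a small $\delta$, and then choose $r$ and $\varepsilon$ small. We obtain

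$$|F-Bz|\le\eta,\quad |p|\le\eta r,\quad |p'|\le\eta\qquad\text{for } |z_a|\le R,\ |t|\le2r,$$

and the same bounds for $v_0$. The complex flows $g_v^s$ and $g_p^s$ are then defined for $|s|\le4(1+Y)$, $|z_a|\le2$, $|t|\le r$. Constants in $O(\eta)$ depend only on $B$ and $Y$.

Let $\Delta$ be the unit polydisc. Let $\mathcal B$ be the Banach algebra of series $h=\sum h_mz^m$ with norm $\sum|h_m|$, and let $\ell_a(h)$ be the coefficient of $z_a$.

For $\tau$ in or near $\mathcal T$, let $G_{t,\tau}(z)$ be the $z$-component of $g_v^{-\tau}(z,t)$. It equals $e^{-\tau B}z+O(\eta)$ on $2\Delta$. Hence it contracts $\Delta$ uniformly, and its components have norm at most $e^{-\gamma/2}$. For two maps with this norm bound, comparison of monomials gives

$$\|h\circ G-h\circ G'\|\le C\|h\|\max_a\|G_a-G'_a\|. \tag{8}$$

### 3.2. Linearization along a chain

**Definition.** A *chain* is a sequence $(t_l)_{l\in\mathbb Z}$ with $|t_l|\le r$ and $t_l=g_p^{\tau_l}(t_{l-1})$, where the *steps* $\tau_l$ lie in $\mathcal T$. Put $G_l=G_{t_l,\tau_l}$.

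**Lemma 2.** *For each chain and each $a$, there is a unique sequence $H_{l,a}\in\mathcal B$ such that*

$$\ell_a(H_{l,a})=1,\qquad \|H_{l,a}-z_a\|\le1,\qquad H_{l-1,a}\circ G_l=\lambda_{l,a}H_{l,a}$$

*with constants $\lambda_{l,a}$. It satisfies $\|H_{l,a}-z_a\|=O(\eta)$ and $\lambda_{l,a}=e^{-\tau_lb_a}(1+O(\eta))$. Moreover:*

(i) *If $(t_l^0)$ is a chain for $v_0$ with the same steps and with solution $H^0_{l,a}$, then $\|H_{0,a}-H^0_{0,a}\|\le C(\varepsilon+|t_0-t_0^0|)$.*

(ii) *Let $t_l'=g_p^{\sigma_l}(t_l)$ be a chain with steps $\tau_l+\sigma_l-\sigma_{l-1}$, where $\sup|\sigma_l|$ is small. Then its solution $H'_{l,a}$ is a constant multiple of $H_{l,a}\circ g_v^{-\sigma_l}$.*

*Proof.* Write $H_{l,a}=z_a+h_l$ with $h_l\in\ker\ell_a$. The equation becomes

$$h_l=D_lh_{l-1}+R_l(h_{l-1}),\qquad D_lz^m=e^{\tau_l(b_a-\langle m,b\rangle)}z^m,$$

where

$$R_l(h)=\frac{(z_a+h)\circ G_l}{\ell_a((z_a+h)\circ G_l)}-z_a-D_lh.$$

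By (8), $R_l$ is holomorphic and $O(\eta)$ on the ball $\|h\|<2$. So its Lipschitz constant on the unit ball is $O(\eta)$.

Let $\pi^+$ and $\pi^-$ be the projections onto the lower and the higher monomials. Put

$$\mathcal G_{l,l'}=\begin{cases}D_l\cdots D_{l'+1}\pi^-,& l'\le l,\\ -(D_{l'}\cdots D_{l+1})^{-1}\pi^+,& l'>l.\end{cases}$$

By (7), $\|\mathcal G_{l,l'}\|\le e^{-\gamma|l-l'|}$. A sequence in the unit ball solves the equation if and only if

$$h_l=\sum_{l'}\mathcal G_{l,l'}R_{l'}(h_{l'-1}).$$

The right side is a contraction of size $O(\eta)$ in the supremum norm. This proves existence, uniqueness and the first estimates.

(i) The right side is also a contraction in the norm $\sup_l e^{-\gamma|l|/2}\|h_l\|$. Since $|p'|\le\eta$, Gronwall's inequality gives

$$|t_l-t_l^0|\le C(\varepsilon+|t_0-t_0^0|)e^{\gamma|l|/2}.$$

By (8), the same bound holds for $R_l-R_l^0$ on the unit ball. Subtracting the two fixed point equations proves (i).

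(ii) Put $\widetilde H_l=H_{l-1,a}\circ G_{t_l',\tau_l+\sigma_l}\in\mathcal B$. This function equals $\lambda_{l,a}H_{l,a}\circ g_v^{-\sigma_l}$ wherever the latter is defined. The group law of the flow gives $\widetilde H_{l-1}\circ G_l'=\lambda_{l-1,a}\widetilde H_l$. Also $\widetilde H_l/\ell_a(\widetilde H_l)=z_a+O(\eta)$. Uniqueness now gives (ii). ∎

Write $H_l=(H_{l,1},\dots,H_{l,n})$. We use (ii) in two ways, for chains with $\sup|t_l|<r$ and $p(t_0)\ne0$.

First take $\sigma_l\equiv\sigma$. With the steps fixed, $H_0$ is then holomorphic in $(z,t_0)$, and

$$vH_{0,a}=\Lambda_a(t_0)H_{0,a},\qquad \Lambda_a=\ell_a(F\cdot\partial_zH_{0,a}).$$

Thus we have the first integrals

$$H_{0,a}\exp\Big(-\int\Lambda_a\,dt/p\Big). \tag{9}$$

Second, take $\sigma_0=0$. Then $H_0$ does not change when finitely many steps are deformed continuously through chains with $t_0$ fixed.

### 3.3. Construction of the integrals $J_j$

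Put $y_0=\min(\tan\chi,1/(2Y))$ and $\theta_0=2^{-k-2}\arctan y_0$. For each set of roots of $p$, form the number $W=2\pi i\sum\operatorname{Res}(1/p)$, the sum being taken over that set. There are at most $2^{k+1}$ such numbers. Hence we can fix

$$\tau_*=1+iy_*,\qquad |y_*|\le y_0,$$

making an angle of at least $\theta_0$ with every line $\mathbb RW$, $W\ne0$. Note that $\operatorname{Re}(\bar\tau_*\tau)\ge1/2$ for $\tau\in\mathcal T$.

We use standard facts about polynomial fields in $\mathbb C$ [9, 10]. A bounded nonperiodic half-trajectory tends to a root. This root is either multiple or simple and attracting, and its basin is open. In the multiple case the trajectory has a limit direction.

**Lemma 3.** *For each $r_1>0$ the following holds if $\varepsilon$ is small enough. Let $w=\pm\tau_*p$, $r_1\le|t_0|\le r$ and $\operatorname{Re}(w(t_0)/t_0)\le0$. Then the trajectory $t(s)$ of $w$ from $t_0$ stays in $|t|<|t_0|$ for all $s>0$ and tends to a root.*

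*Proof.* Put $s_0=4\pi r_1^{-k}/\sin\theta_0$. For $p=t^{k+1}$, the function $t(s)^{-k}$ is affine in $s$, so $|t(s)|^{-2k}$ has a positive constant second derivative. By compactness, its second derivative is positive on $[0,s_0]$ for small $\varepsilon$ as well. Its first derivative at $0$ is nonnegative. Hence $|t(s)|<|t_0|$ for $0<s\le s_0$.

Suppose the trajectory first returns to the circle $|t|=|t_0|$ at a time $s>s_0$. Close it by an arc of that circle to obtain a Jordan curve. The integral of $dt/p$ over the arc has modulus at most $4\pi r_1^{-k}$. By the residue theorem, $s\tau_*$ lies within this distance of one of the numbers $\pm W$. Therefore $s\sin\theta_0\le4\pi r_1^{-k}$, a contradiction. ∎

Put $r_*=r_0/2$ and $\zeta_j=r_*e^{i\pi(j+1)/k}$. Let $\Omega_j\Subset S_j$ be a truncated sector containing $K_j$ and the arc of $|t|=r_*$ from $\zeta_{j-1}$ to $\zeta_j$. For $t_0\in\Omega_j$ use the steps

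$$\tau_l=\begin{cases}1+(-1)^jiY,&0<l\le N,\\ 1-(-1)^jiY,&-N<l\le0,\\ \tau_*&\text{otherwise.}\end{cases} \tag{10}$$

For $v_0$, the flow is translation in the coordinate $T=-1/(kt^k)$. The angle of $S_j$ is described by

$$(-1)^j\operatorname{Im}T+\tan\chi\,|\operatorname{Re}T|>0.$$

During the first $N$ steps in either direction, $T$ moves by $\pm1+(-1)^jiY$. Since $Y>\tan\chi$, it stays in this angle, and $|T|\ge c|T_0|$ with $c=c(\chi,Y)>0$.

Choose $N$, depending only on $\Omega_j$, so large that $\pm\operatorname{Re}T_{\pm N}>1$ and $\pm\operatorname{Re}(\bar\tau_*T_{\pm N})>1$. The remaining steps increase $|T|$. They keep $T$ in the angle because $|y_*|\le\tan\chi$. For small $r_0$ we thus obtain a chain in $|t|\le r/2$.

For $\delta$ and $r$ small, the functions $I_j(\cdot,t_l)$, divided by their coefficients of $z$, satisfy the conditions of Lemma 2. So for $v_0$ the integral (9) is proportional to $I_j$. (For $n>1$ see Subsection 4.2.)

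For $v$ with small $\varepsilon$, the points $t_l$ with $|l|\le N$ are close to those for $v_0$. Lemma 3 applies at $t_N$ to $\tau_*p$, and at $t_{-N}$ to $-\tau_*p$. So (10) defines a chain for $v$, and both of its ends tend to roots.

Define $J_j$ on $\Delta\times\Omega_j$ by (9). By Lemma 2(i), $H_0$ and $\Lambda$ differ from their unperturbed values by $O(\varepsilon)$, and so does $1/p$ on $\Omega_j$. With the same constant of integration at $\zeta_j$ as for $I_j$, we obtain (3).

The field $\tau_*p$ is tangent to $|t|=r_*$ at $2k$ points $\omega_j$, where

$$k\arg\omega_j=\pi(j+\tfrac12)-\arg\tau_*+o(1).$$

The closed arc $A_j$ from $\omega_j$ to $\omega_{j+1}$ contains $\zeta_j$. The field enters the disc along $A_j$ for even $j$ and leaves it for odd $j$.

**Remark 2.** If $t_0\in\Omega_j$ lies on an entrance arc, then all the forward steps in (10) may be replaced by $\tau_*$ without changing $H_0$.

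To see this, note that $\operatorname{Re}(\bar\tau_*T_0)\ge-o(1)$ and that every step in $\mathcal T$ increases this quantity by at least $1/2$. So for any choice of the first $N$ steps, the unperturbed points satisfy $|T|\ge c|T_0|$, and Lemma 3 applies at $t_N$. The linear deformation of these steps to $\tau_*$ therefore passes through chains.

The same holds for the backward steps on an exit arc. At $\omega_j$ all the steps may be replaced by $\tau_*$.

### 3.4. Identification with canonical integrals. Proof of Theorem 2

**Lemma 4.** *Let a nonconstant chain have steps $\tau_*$ for all large $|l|$. Suppose that $t_l\to\alpha$ as $l\to-\infty$ and $t_l\to\beta$ as $l\to+\infty$, where $\alpha$ and $\beta$ are roots. If $n>1$, assume that $\alpha$ and $\beta$ are nonresonant.*

a) *The integral $I_\alpha$ continues along the chain to a holomorphic map $I$ on the fibre $\Delta\times\{t_0\}$, and $H_0=P\circ I$. The component $P_a$ is a linear combination of $x_a$ and lower monomials. For $n=1$, the map $P$ is affine.*

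b) *The zero of $H_0$ lies on the continuation along the chain of a separatrix at $\beta$.*

*Proof.* a) If $\alpha$ is simple, all eigenvalues of $\tau_*v$ at $\alpha$ have positive real parts. So $\alpha$ is not a saddle, and $I_\alpha$ is defined. (For $n>1$ it has components $Z_a\xi^{-\nu_a/\mu}$, by Poincaré's theorem.) If $\alpha$ is multiple, choose a sector at $\alpha$ that contains the limit direction of the trajectory.

There is a neighbourhood $V$ of the $z$-coordinate of the singular point with the following property. For large $l$, the map $I_\alpha(\cdot,t_{-l})$ is univalent on $V$, and its image contains the polydisc $\Pi_l$ of radii

$$\exp\big(l(\operatorname{Re}\tau_*b_a-C\eta)\big).$$

In the linearizable case, this holds because $Z(\cdot,t_{-l})$ tends to a chart centred at the singular point, while

$$\xi(t_{-l})^{-\nu_a/\mu}=\mathrm{const}\cdot e^{l\tau_*\nu_a},\qquad \nu_a=b_a+O(\eta).$$

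In the resonant planar case, the additional term $c\log\xi$ is $O(l)$. In the multiple planar case, the normalizing function again tends to a centred chart, and the exponential factor in Theorem 1 grows like $e^{l(\tau_*\nu+o(1))}$.

Put $G^{(l)}=G_{-l+1}\circ\dots\circ G_0$. The factors are uniform contractions tending to $G_{\alpha,\tau_*}$, so $G^{(l)}(\Delta)\subset V$ for large $l$. Thus $I=I_\alpha(\cdot,t_{-l})\circ G^{(l)}$ is the required continuation.

By Lemma 2, $H_0=E_l\,H_{-l}\circ G^{(l)}$, where $E_l$ is diagonal and its entries have modulus at most $C\exp(l(\operatorname{Re}\tau_*b_a+C\eta))$. For large $l$ the maps

$$E_l\,H_{-l}\circ I_\alpha(\cdot,t_{-l})^{-1},$$

defined on $\Pi_l$, all agree with $H_0\circ I^{-1}$ on an open set. They therefore define an entire map $P$ with $H_0=P\circ I$. By Cauchy's inequality on $\Pi_l$, the coefficient of $x^m$ in $P_a$ has modulus at most

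$$C\exp\Big(l\big(\operatorname{Re}\tau_*(b_a-\langle m,b\rangle)+C\eta(1+|m|)\big)\Big).$$

For a higher monomial this tends to $0$, by (7) and the smallness of $\eta$.

b) Each $H_l$ has a unique zero $z_l$ in $\frac12\Delta$, and $G_l(z_l)=z_{l-1}$. If $\beta$ is simple, take the separatrix that is the stable manifold of $\tau_*v$. If it is multiple, take the separatrix over a sector containing the limit direction. For large $l$ the separatrix gives points $z_l'\in\Delta$ with $G_l(z_l')=z_{l-1}'$. Since the $G_l$ are uniform contractions, $z_l'=z_l$. ∎

**Proof of Theorem 2 and Corollary 1.** Apply Lemma 4 to a chain (10). It gives $J_j=c(I-I|_\Gamma)$ on one fibre, with $c\neq0$. Both sides are first integrals, so the identity holds near that fibre. It continues $I$ to $\Delta\times\Omega_j$. Estimate (3) was proved in 3.3.

On the fibre over $\zeta_j$, both $J_j$ and $J_{j+1}$ are univalent in $\frac12\Delta$, and their images contain a fixed disc centred at $0$. So (3) gives the estimate for $\phi_{j,v}$.

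By Remark 2, the two chains at $\zeta_j$ may be given the same backward half if $j$ is odd, and the same forward half if $j$ is even. In the first case, $J_j$ and $J_{j+1}$ are affine functions of one branch $I$. In the second case, they have the same zero. ∎

### 3.5. Continuation around a simple root

In Subsections 3.5–3.7 we take $n=1$. Let $\alpha$ be a linearizable simple root. By the choice of $\tau_*$, it is attracting or repelling for $\tau_*p$. Let $\mathcal C$ be a small circle $|\xi|=\mathrm{const}$. It is transversal to the flow.

**Lemma 5.** *The trajectories through $\mathcal C$ that meet the circle $|t|=r_*$ cut out $q$ disjoint closed arcs of $\mathcal C$, where $1\le q\le k$. Each of these arcs corresponds along the flow, with the same orientation, to a whole arc $A_j$. The index $j$ is even if $\alpha$ is attracting and odd if it is repelling. The trajectories through the closures of the complementary arcs stay in $|t|\le r_*$ for all real times.*

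*Proof.* Suppose that $\alpha$ is attracting; in the other case reverse time. By Lemma 3, every point of an entrance arc tends to a root and never returns to the circle. Basins are open and the arc is connected, so all its points tend to the same root.

The entrance arcs attracted to $\alpha$ thus map injectively to disjoint arcs of $\mathcal C$. The orientation is preserved because the flow crosses both curves inward.

If a trajectory through $\mathcal C$ meets $|t|=r_*$, its last meeting point lies on an entrance arc. So all the other trajectories stay inside the disc. The trajectories through the $\omega_j$ stay in the closed disc, by Lemma 3 applied in both directions.

Finally, if $q=0$, the flow would extend $\xi^{-1}$ to a bounded nonconstant entire function. ∎

Number the lifts of these $q$ arcs to the universal cover of $\mathcal C$ counterclockwise by $l\in\mathbb Z$. Let $A_{j_l}$ correspond to the $l$-th lift, and put $\psi_l=\phi_{j_l,v}$.

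Fix a branch of $I_\alpha$ on the cover and continue it along the trajectories. At the two ends of $A_{j_l}$ we obtain the principal branches

$$L_l\circ J_{j_l}\qquad\text{and}\qquad M_l\circ J_{j_l+1}.$$

By Lemma 4 and Remark 2, the functions $L_l$ and $M_l$ are affine in the repelling case. In the attracting case they are invertible germs fixing $0$. We claim that

$$L_l=M_l\circ\psi_l,\qquad M_l(x)=L_{l+1}(c_lx),\qquad L_{l+q}=\vartheta L_l,\qquad \vartheta=e^{-2\pi i\rho}, \tag{11}$$

for some constants $c_l\ne0$.

A functional relation between two first integrals persists under continuation. For the first identity, move $t$ along $A_{j_l}$. By Lemma 4 and Remark 2, the continued $I_\alpha$ is defined near the zero of $J_{j_l}(\cdot,t)$ up to $\zeta_{j_l}$, and near the zero of $J_{j_l+1}(\cdot,t)$ from there on.

For the second identity, move $t$ from $\omega_{j_l+1}$ to $\omega_{j_{l+1}}$ across the trajectories of the complementary arc. Along this path the chains with all steps $\tau_*$ define a first integral (9). By Lemma 4, the continued $I_\alpha$ is defined near its zeros. By Remark 2, this integral is proportional to $J_{j_l+1}$ at the start and to $J_{j_{l+1}}$ at the end.

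The third identity is the monodromy of $Z\xi^{-\rho}$.

Now put

$$d_l=L_l'(0),\qquad \widehat L_l(x)=L_l(x/d_l),\qquad \widehat\psi_l=\psi_l/\psi_l'(0),\qquad g_l(x)=d_l\widehat\psi_l(x/d_l).$$

Then (11) becomes

$$\widehat L_l=\widehat L_{l+1}\circ g_l,\qquad \widehat L_{l+q}(x)=\vartheta\widehat L_l(x/\vartheta),\qquad d_{l+q}=\vartheta d_l. \tag{12}$$

After multiplying $I_\alpha$ by a constant, we may assume $d_0=1$. The two principal branches attached to the arc $l=0$ are then

$$\widehat L_0(J_{j_0})\qquad\text{and}\qquad \widehat L_1\big(J_{j_0+1}/\psi_0'(0)\big). \tag{13}$$

By Corollary 1, $\psi_0'(0)$ is bounded above and away from zero.

### 3.6. Proof of Theorem 3

Put $\kappa=e^{-2\pi|\operatorname{Im}\rho|/q}\le e^{-2\pi|\operatorname{Im}\rho|/k}$. By (12), the sequence $|d_l|\,e^{-2\pi l\operatorname{Im}\rho/q}$ is $q$-periodic. Shift the numbering so that at $l=0$ this sequence is maximal in the repelling case and minimal in the attracting case. Then normalize $d_0=1$.

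*Repelling case.* Here $\widehat L_l(x)=x+x_l$ and $g_l(x)=x+d_lu_l$, where the numbers $u_l=\widehat\psi_l(0)$ are bounded. By (12),

$$x_l=x_{l+1}+d_lu_l,\qquad x_{l+q}=\vartheta x_l. \tag{14}$$

If $\operatorname{Im}\rho>0$, then $x_l\to0$ as $l\to-\infty$, and $|d_l|\le\kappa^{|l|}$ for $l<0$. Hence $x_0=-\sum_{l<0}d_lu_l=O(\kappa)$. We take $j=j_0$, which is odd.

If $\operatorname{Im}\rho<0$, the same argument gives $x_1=\sum_{l\ge1}d_lu_l=O(\kappa)$. We take $j=j_0+1$, which is even.

*Attracting case.* Here $\widehat\psi_l^{\pm1}(x)=x+O(x^2)$ uniformly on a fixed disc.

If $\operatorname{Im}\rho>0$, then $|d_l|\ge\kappa^{-l}$ for $l\ge1$. Therefore

$$|g_l(x)-x|\le C\kappa^l|x|^2\qquad\text{for } |x|\le c\kappa^{-l}.$$

For small $\kappa$, the compositions $g_l\circ\dots\circ g_1$ converge on a disc $|x|\le c'/\kappa$ to a function $x+O(\kappa x^2)$. By (12),

$$\widehat L_1=\widehat L_{l+1}\circ g_l\circ\dots\circ g_1,$$

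and $\widehat L_{l+1}\to\mathrm{id}$ as $l\to+\infty$, because $|\vartheta|>1$. So the limit function is $\widehat L_1$. We take $j=j_0+1$, which is odd.

If $\operatorname{Im}\rho<0$, then $|d_{-l}|\ge\kappa^{-l}$ for $l\ge1$. The identity $\widehat L_0=\widehat L_{-l}\circ g_{-l}^{-1}\circ\dots\circ g_{-1}^{-1}$ gives the same estimate for $\widehat L_0$. We take $j=j_0$, which is even.

The functions $J_j$ are uniformly bounded on $\Delta\times\Omega_j$. So for large $M$, in all four cases, the chosen branch (13) extends to this domain, and a constant multiple of it equals $J_j+O(\kappa)$. Together with (3), this proves (4). ∎

### 3.7. Proof of Theorem 4

Pass to a subsequence along which $\operatorname{Im}\rho$ is bounded and $\operatorname{Re}\rho$ tends to $+\infty$ or to $-\infty$. In the first case $\alpha$ is repelling, and in the second it is attracting. The numbers $|\vartheta|^{\pm1}$ are bounded.

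a) Assume (G). Along a further subsequence, $q$ and the $j_l$ are constant, and the convergent branch is one of (13). By (3), we have $\widehat L_h\to\mathrm{id}$ near $0$ for $h=0$ or $h=1$. By (12), also $\widehat L_{h+q}\to\mathrm{id}$. Hence

$$g_{h+q-1}\circ\dots\circ g_h\to\mathrm{id}$$

in every Taylor coefficient.

Among $d_h,\dots,d_{h+q-1}$, let $d$ have the largest modulus in the repelling case and the smallest in the attracting case. One of these numbers is $1$ or $\vartheta$. So $|d|$ is bounded below in the first case and bounded above in the second. In both cases the composition still tends to the identity after conjugation by $x\mapsto dx$.

Its factors become $(d_l/d)\,\widehat\psi_l(xd/d_l)$. Along a subsequence, each factor tends either to the identity or to a linear conjugate of $\widehat\phi_{j_l}=\phi_{j_l}/\phi_{j_l}'(0)$. The second alternative holds at least for the index with $d_l=d$. The resulting identity is (5).

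b) Let $\nu(t)$ be the value of $\partial_zF$ at the point of the curve $F=0$ over $t$, and let $\nu_0(t)$ be its limit. Keep $\dot t=p(t)$ and replace the first equation by

$$\dot z=\nu(t)z+f(t)\quad\text{(repelling case)},\qquad \dot z=\nu(t)z+f(t)z^2\quad\text{(attracting case)},$$

where $f(0)=0$. The eigenvalues are unchanged. We take $f$ in the unit ball of a $k$-dimensional space chosen below, so that $\delta$ and $r_0$ may be fixed independently of $f$.

Normalize $J_j$ and $I_j$ so that their $z$-derivatives equal $1$ at their zeros over $\zeta_j$. The $z$-derivatives of $I_\alpha$ and $J_j$ satisfy $p\,y'=-\nu y$. This holds everywhere in the first case, and on the common zero curve $z=0$ in the second. Hence $q$, the $j_l$ and the ratios $d_l/d_{l'}$ do not depend on $f$.

Pass to a subsequence along which, for each of the $q$ possible blocks of $q$ consecutive indices, the vector $(d_l/d)$ in the first case, or $(d/d_l)$ in the second, converges. All these limit vectors $(c_l)$ are nonzero. If (G) held, the identity obtained in a) would give

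$$\sum_lc_l\,U_{j_l}(f)=0 \tag{15}$$

for one of them. Here $U_j=\widehat\phi_j(0)$ in the first case, and $U_j=\widehat\phi_j''(0)$ in the second.

Up to nonzero factors independent of $f$, the $U_j$ are the Stokes multipliers of the linear equation

$$t^{k+1}y'=\pm(\nu_0y+f),\qquad y=z^{\pm1}.$$

They are linear in $f$, and they take arbitrary values. Indeed, let $e(t)$ be a nonzero solution of the homogeneous equation. It decays along the bisector of $S_j\cap S_{j+1}$ for each $j$ of the relevant parity. Integrate along a segment of this ray starting at $0$:

$$y(t)=\frac t{2\pi i}\int\frac{e(s)\,ds}{s(s-t)}.$$

This function tends to $0$ with $t$ and jumps by $e$ across the segment. Substituting it into the equation defines a holomorphic $f$ with $f(0)=0$, whose only nonzero multiplier is the $j$-th.

In the span of these $k$ functions, choose $f$ outside the finitely many hyperplanes (15). Then (G) fails. ∎

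**Example.** Consider

$$\dot z=z+f(t),\qquad \dot t=t(t^k+\mu),$$

with $\alpha=0$, $\rho=1/\mu$ and $\arg\mu\to0$. Choose $f$ so that all the limits $u_l^0$ of the numbers $u_l$ are nonzero. The second equation is invariant under rotation through $2\pi/k$. Hence $q=k$ and, with the normalization used in b), $d_l=e^{-2\pi il\rho/k}$. Formula (14) gives

$$(1-e^{-2\pi i\rho})\,x_0=\sum_{l=0}^{k-1}e^{-2\pi il\rho/k}u_l .$$

Let $|\operatorname{Im}\rho|\to\infty$. This formula and its cyclic shifts show that the additive constant of every principal branch has modulus at least $c\,e^{-2\pi|\operatorname{Im}\rho|/k}$. Taking $\operatorname{Re}\rho$ large makes $\varepsilon$ negligible in comparison. So the exponent in (4) is optimal for every $k$.

Now take $k=2$ and $u_0^0\ne\pm u_1^0$. Let $\operatorname{Re}\rho\to+\infty$ with $e^{-\pi i\rho}=-u_0^0/u_1^0$. Then $x_0\to0$, so (G) holds although $\operatorname{Im}\rho$ is constant.

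### 3.8. Proof of Lemma 1

Write $v$ as $\dot z=F(z,t)$, $\dot t=F_*(z,t)$, and rescale $z$ as in 3.1. Let $\mathcal B^1$ be the space of series without constant term, with norm $\sum|m||h_m|$. We seek a monic $p$ and a substitution

$$t=s+\psi(z,s),\qquad \psi=\sum_{c=0}^k\psi_c(z)s^c,\qquad \psi_c\in\mathcal B^1.$$

In the new coordinates,

$$(1+\partial_s\psi)\,\dot s=F_*(z,s+\psi)-\partial_z\psi\cdot F(z,s+\psi).$$

The remainder of the right side modulo $p(s)$ is given by a Cauchy integral over $|s|=r$. It is a holomorphic function of $(\psi,p,v)$ with values in $\mathcal B^{k+1}$, and it vanishes at $(0,s^{k+1},v_0)$.

Its derivative in $(\psi,p)$ at that point is triangular with respect to the powers of $s$. The diagonal blocks are

$$(\psi_c,p_c)\mapsto-p_c-F_0(z,0)\cdot\partial_z\psi_c .$$

They are $O(\eta)$-close to the map obtained by replacing $F_0(z,0)$ with $Bz$. That map is an isomorphism $\mathcal B^1\oplus\mathbb C\to\mathcal B$, because $|\langle m,b\rangle|\ge|m|\min_a\operatorname{Re}b_a$.

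The implicit function theorem gives $\psi=O(\varepsilon)$ and $p=s^{k+1}+O(\varepsilon)$ for which the remainder vanishes. Then $\dot s=p(s)(1+O(\varepsilon))$, and we divide by the last factor. ∎

## 4. A higher-dimensional analogue of Theorem 2

### 4.1. Statement of the result

Let $v_0$ be the field $\dot z=F_0(z,t)$, $\dot t=t^{k+1}$, with $z\in\mathbb C^n$ and a singular point at the origin. Suppose that the eigenvalues of $\partial_zF_0(0,0)$ are distinct, nonresonant, and contained in an open half-plane whose boundary passes through $0$. After multiplying $v_0$ by a constant and making a linear change of coordinates, we have (6). By Lemma 1, every perturbation reduces to the form (2).

**Definition.** A *sectorial chart* is a holomorphic map $\Phi_j:\widetilde S_j\to\mathbb C^n$, continuous up to $t=0$, such that $\Phi_j(z,0)=z+O(|z|^2)$ and $v_0\Phi_{j,a}=\Lambda_a(t)\Phi_{j,a}$ for some functions $\Lambda_a$. The *sectorial integral* $I_j$ has components $\Phi_{j,a}\exp(-\int\Lambda_a\,t^{-k-1}dt)$.

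Sectorial normalizations of such fields were studied in [15, 16]. We construct the charts we need below.

At a nonresonant linearizable singular point of (2), the canonical integral has components $Z_a\xi^{-\nu_a/\mu}$. We use two groups:

- $\mathcal P$ consists of the polynomial maps whose $a$-th component is $c_ax_a$ plus lower monomials, with $c_a\ne0$;
- $\mathcal Q$ consists of the germs whose $a$-th component is $c_ax_a$ plus higher monomials, with $c_a\ne0$.

The group $\mathcal P$ is finite-dimensional, and for $n=1$ it is the affine group. The intersection $\mathcal P\cap\mathcal Q$ consists of the diagonal linear maps.

**Theorem 5.** *Let $\chi,\delta,r_0$ be small enough. Then sectorial charts exist over all the $S_j$. For any compact sets $K_j\subset S_j$ there are $\varepsilon_0,C>0$ with the following property.*

*Let $v$ be a field (2) with $\varepsilon<\varepsilon_0$ whose singular points are nonresonant and linearizable. For every $j$ there are branches $I_\alpha,I_\beta$ of canonical integrals at two singular points, and maps $P\in\mathcal P$, $Q\in\mathcal Q$, such that $J_j=P\circ I_\alpha$ is holomorphic over $K_j$ and*

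$$J_j=Q\circ I_\beta\quad\text{near }\{I_\beta=0\},\qquad\qquad |J_j-I_j|\le C\varepsilon\quad\text{on }\widetilde K_j .$$

Thus the transition between the two linearizing charts factors as $Q^{-1}\circ P$. This factorization determines $J_j$ up to a diagonal map. As in Corollary 1, the transitions between the $J_j$ are within $O(\varepsilon)$ of the transitions between the $I_j$.

### 4.2. Proof of Theorem 5

Apply Lemma 2 to $v_0$ with the steps (10) and $N=\infty$. By 3.3, these steps define chains for all small $t_0$ in the angle of $S_j$. Put $\Phi_j(\cdot,t_0)=H_0$. By 3.2, this map is holomorphic and satisfies $v_0\Phi_{j,a}=\Lambda_a\Phi_{j,a}$.

For the constant chain $t_l\equiv0$, uniqueness shows that the solution is the Poincaré linearization of $F_0(z,0)$. By Lemma 2(i), $\Phi_j(\cdot,t)$ tends to this linearization as $t\to0$. So $\Phi_j$ is a sectorial chart.

The flow of $-\tau v_0$ preserves $\Delta$ for $\tau\in\mathcal T$. Hence $\Phi_j$ solves the equation of Lemma 2 along every chain whose connecting paths stay in its sector. After decreasing $r_0$, the construction of 3.3 therefore applies and gives $|J_j-I_j|\le C\varepsilon$.

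Lemma 4a gives $J_j=P\circ I_\alpha$. The map $P$ is triangular and has nonzero Jacobian, so $P\in\mathcal P$. Lemma 4b gives $J_j=Q\circ I_\beta$ for an invertible germ $Q$ fixing $0$.

It remains to show that $Q_a$ contains no lower monomials. Follow the chain forward. On a fixed neighbourhood of the singular point in the fibre over $t_l$, the continuation of the $a$-th component of $J_j$ is a constant multiple of $\lambda_{1,a}\cdots\lambda_{l,a}H_{l,a}$. Its modulus is therefore at most

$$C\exp\big(-l(\operatorname{Re}\tau_*b_a-C\eta)\big).$$

The image of that neighbourhood under $I_\beta$ contains the polydisc of radii $\exp(-l(\operatorname{Re}\tau_*b_a+C\eta))$. By Cauchy's inequality, the coefficient of $x^m$ in $Q_a$ has modulus at most

$$C\exp\Big(l\big(\operatorname{Re}\tau_*(\langle m,b\rangle-b_a)+C\eta(1+|m|)\big)\Big).$$

For a lower monomial this tends to $0$, by (7). Hence $Q\in\mathcal Q$. ∎

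## References

1. A. A. Glutsyuk (Glutsuk), Nonlinear Stokes phenomena analytic classification invariants via generic perturbation, arXiv:math/9904151.
2. J. Martinet, J.-P. Ramis, Problèmes de modules pour des équations différentielles non linéaires du premier ordre, Publ. Math. IHÉS 55 (1982), 63–164.
3. Yu. Ilyashenko, S. Yakovenko, *Lectures on Analytic Differential Equations*, AMS, 2008.
4. C. Rousseau, L. Teyssier, Analytical moduli for unfoldings of saddle-node vector fields, Moscow Math. J. 8 (2008); arXiv:math/0702214.
5. P. Mardešić, R. Roussarie, C. Rousseau, Modulus of analytic classification for unfoldings of generic parabolic diffeomorphisms, Moscow Math. J. 4 (2004).
6. C. Christopher, C. Rousseau, The moduli space of germs of generic families of analytic diffeomorphisms unfolding a parabolic fixed point, arXiv:0809.2167.
7. C. Rousseau, The equivalence problem in analytic dynamics for 1-resonance, arXiv:2011.12456.
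8. M. Klimeš, Confluence of singularities of non-linear differential equations via Borel–Laplace transformations, arXiv:1307.8383.
9. A. Douady, F. Estrada, P. Sentenac, Champs de vecteurs polynomiaux sur $\mathbb C$, preprint, Orsay, 2005.
10. B. Branner, K. Dias, Classification of complex polynomial vector fields in one complex variable, arXiv:0905.2293.
11. R. Oudkerk, *The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$*, thesis, Warwick, 1999.
12. X. Buff, Tan Lei, Dynamical convergence and polynomial vector fields, J. Differential Geom. 77 (2007).
13. C. McMullen, Hausdorff dimension and conformal dynamics II, Comment. Math. Helv. 75 (2000).
14. M. Guysinsky, A. Katok, Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations, Math. Res. Lett. 5 (1998).
15. J. C. Canille Martins, Holomorphic flows in $(\mathbb C^3,0)$ with resonances, Trans. Amer. Math. Soc. 329 (1992).
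16. L. Stolovitch, Classification analytique de champs de vecteurs 1-résonnants de $(\mathbb C^n,0)$, Asymptotic Anal. 12 (1996).
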